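\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\tv{{\underline{t}}}
\def\mm{\underline{m}}
\def\mmu{\underline{\mu}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Weil--Poincar\'e series and topology of collections of valuations on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a rational double point, the Weil--Poincar\'e series of a collection of curve valuations, or of divisorial ones, is known to determine the combinatorial type of the minimal resolution, provided that on $\E_7$ and $\E_8$ the collection avoids a certain exceptional component. We remove this restriction by describing all pairs of collections with equal series, and we do so for every quotient surface singularity. The description also covers collections which mix curve and divisorial valuations, under two conditions neither of which can be dropped. For an arbitrary normal surface singularity we prove that the number of combinatorial types of curves with a given series is bounded by a constant depending only on the surface if and only if the singularity is not a cusp.
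\end{abstract}

\section{Introduction}
The topological type of a plane curve germ can be read from the multivariable Alexander polynomial of its link \cite{Yamamoto}. Campillo, Delgado and Gusein-Zade identified this polynomial with the Poincar\'e series of the valuations defined by the components of the curve \cite{Duke}. They also proved the analogue of Yamamoto's theorem for divisorial valuations \cite{FAOM}. An example in \cite{FAOM} shows that the statement fails if valuations of both kinds are present. It becomes true again when the curve valuations are replaced by valuations of rank two \cite{CDGH}.

On singular surfaces different curves may have the same series. This was observed in \cite{MZ} for the $\E_8$ singularity. The paper \cite{CDG} introduced the Weil--Poincar\'e series of a collection of valuations on any normal surface singularity. Its main theorems say that, on a rational double point, the series of a collection of curve valuations, or of divisorial ones, determines the combinatorial type of the minimal resolution. On $\E_7$ and $\E_8$ this needs a hypothesis: one of two specified exceptional components is fixed in advance, and the resolution must not blow up a smooth point of the exceptional divisor lying on it. Some coincidences are exhibited in \cite{MZ,CDG}, but they are not classified.

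We extend these theorems in two steps. First, we describe all coincidences on all quotient singularities, and on most other singularities whose graph is a star of rational curves (Theorem~\ref{th:1}). Two collections with equal series have the same splice diagram, apart from one explicit construction on $\E_7$ and one on $\E_8$. On a rational double point the splice diagram determines the combinatorial type, and on any quotient singularity at most two types share a series. These results include the mixed collections which contain at least two curves and are non-degenerate in a simple sense. Every degenerate collection shares its series with infinitely many types.

Second, we drop all assumptions on the surface (Theorem~\ref{th:2}). Unless the singularity is a cusp, the series of a curve determines its type up to a bounded number of possibilities. The bound does not depend on the number of components of the curve. On a cusp there is no bound, even for irreducible curves.

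The plan of recovering the intersection numbers and then passing to subcollections comes from \cite{FAOM}; it is used for good semigroups in \cite{Delgado}. Pre-resolutions and the monotonicity of ratios of multiplicities are taken from \cite{MZ,CDG}. We also use splice diagrams \cite{EN,NW}, the description of trees by intersection numbers \cite{GGP}, and the angular distance of \cite{GR}.

\section{The Weil--Poincar\'e series}
Let $(S,0)$ be a normal complex surface singularity. A smooth germ is counted among the cyclic quotient singularities. A \emph{collection} is a tuple $V=(v_1,\dots,v_r)$ of different valuations, each of which is either divisorial or defined by an irreducible curve $C_i$. When two collections $V$ and $V'$ are compared, they are on the same surface, $v_i$ and $v'_i$ are of the same kind, and primes refer to $V'$.

A resolution of $V$ is a resolution of $S$, with non-empty exceptional divisor $\bigcup E_\sigma$, which contains the divisors of $V$ and on which this divisor and the strict transforms $\widetilde C_i$ form a simple normal crossing divisor. Its dual graph $\Gamma$ carries the genera $g_\sigma$ and the self-intersection numbers. It also has a numbered arrow for each curve and a numbered mark for each divisorial valuation, placed at a vertex $\tau(i)$. We write $\Gamma_V$ for the graph of the minimal resolution of $V$, and $\Gamma_0$ for that of the empty collection. The \emph{type} of $V$ is the isomorphism class of $\Gamma_V$, so symmetries of $\Gamma_0$ are already taken into account. The type of a curve determines the topology of its link in the link of $S$.

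Let $\delta_\sigma$ be the number of edges and arrows at $\sigma$, and $\delta^0_\sigma$ the number of edges. A vertex is a \emph{node} if $\delta_\sigma\ge3$ or $g_\sigma>0$, and an \emph{end} if $\delta_\sigma=1$ and $g_\sigma=0$. We call $S$ a \emph{QHS singularity} if its link is a rational homology sphere, that is, if $\Gamma_0$ is a tree of rational curves. All rational singularities have this property. A \emph{cusp} is a singularity for which $\Gamma_0$ is a cycle of rational curves.

Put $(m_{\sigma\tau})=-(E_\sigma\cdot E_\tau)^{-1}$ and
$$
m^i_\sigma=m_{\sigma\tau(i)},\qquad \mm_\sigma=(m^1_\sigma,\dots,m^r_\sigma),\qquad l_{ij}=m_{\tau(i)\tau(j)} .
$$
The numbers $l_{ij}$ do not depend on the resolution, except for $l_{ii}$ when $v_i$ is a curve valuation.

\begin{definition}[\cite{CDG}]
The \emph{Weil--Poincar\'e series} of $V$ is
$$
P^W_V(\tv)=\prod_{\sigma\in\Gamma}(1-\tv^{\mm_\sigma})^{2g_\sigma-2+\delta_\sigma}.
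$$
\end{definition}

It is independent of the resolution. Since a factorization of this form is unique, the series is equivalent to the formal sum
$$
Z_V=\sum_{\sigma\in\Gamma}(2g_\sigma-2+\delta_\sigma)[\mm_\sigma]
$$
of points of $\Q_{>0}^r$. The points $\mmu$ which occur with non-zero coefficients are its \emph{exponents}. For $Y=\sum c_\mu[\mu]$ we put $\deg Y=\sum c_\mu$ and $\lambda*Y=\sum c_\mu[\lambda\mu]$.

Deleting the $j$-th coordinate turns $Z_V$ into $Z_{V\setminus v_j}$ if $v_j$ is divisorial, and into $Z_{V\setminus v_j}+[(l_{ij})_{i\ne j}]$ if $v_j$ is a curve valuation. By this \emph{projection formula}, the series and the numbers $l_{ij}$ determine the series of all subcollections.

\section{Weil--Poincar\'e series and arms of the resolution graph}
For a subgraph $H$ let $\det H$ be the determinant of minus its intersection matrix, with $\det\emptyset=1$. The number $d=\det\Gamma$ depends only on $S$. Cramer's rule and Jacobi's identity for complementary minors give
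\begin{align}
d\,m_{\sigma\tau}&=\textstyle\sum_\gamma\det(\Gamma\setminus\gamma),\label{eq:paths}\\
d\,(m_{\sigma\sigma}m_{\tau\tau}-m_{\sigma\tau}^2)&=\det(\Gamma\setminus\{\sigma,\tau\})>0\qquad(\sigma\neq\tau),\label{eq:CS}
\end{align}
where $\gamma$ runs over the simple paths from $\sigma$ to $\tau$. By \cite[Proposition 1.10]{GR},
\begin{equation}\label{eq:sep}
m_{\sigma\tau}\ge m_{\sigma w}m_{w\tau}/m_{ww},
\end{equation}
with equality if and only if every path from $\sigma$ to $\tau$ contains $w$. (For $\sigma,\tau\ne w$ the difference of the two sides is an entry of the inverse matrix for $\Gamma\setminus w$.)

Let $p,q$ be coprime positive integers. If $w$ is a monomial divisor with weights $(p,q)$ at a smooth point of the exceptional divisor, $p$ being the weight of the equation of $E_\sigma$, then
\begin{equation}\label{eq:mono}
m_{w\tau}=p\,m_{\sigma\tau}\quad(\tau\in\Gamma),\qquad m_{ww}=p^2m_{\sigma\sigma}+pq .
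\end{equation}
For the monomial divisor $x$ at a point of $E_\sigma\cap E_{\sigma'}$ one has $m_{x\tau}=p\,m_{\sigma\tau}+q\,m_{\sigma'\tau}$ and
\begin{equation}\label{eq:Q}
m_{xx}=Q(p,q):=m_{\sigma\sigma}p^2+(2m_{\sigma\sigma'}+1)pq+m_{\sigma'\sigma'}q^2 .
\end{equation}
By (\ref{eq:paths}) and (\ref{eq:CS}), the discriminant of $Q$ equals $1+\frac4d\sum_\gamma\det(\Gamma\setminus\gamma)$, where $\gamma$ runs over the simple paths from $\sigma$ to $\sigma'$ other than the given edge. In particular $Q$ is non-degenerate.

An \emph{arm} at a vertex $w$ is a connected component $H$ of $\Gamma\setminus w$, and its \emph{weight} is $\det H$. An arrow at $w$ is regarded as an empty arm of weight $1$. An arm is \emph{free} if it contains no arrow and no mark. If $H$ is a tree attached to $w$ by one edge, (\ref{eq:paths}) gives
\begin{equation}\label{eq:arm}
m_{w\sigma}/m_{ww}=\det(H\setminus[w,\sigma])/\det H\qquad(\sigma\in H).
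\end{equation}

Such an arm is \emph{simple} if, with arrows and marks erased, it can be blown down to a chain of rational curves attached to $w$ by an extremity. The shortest such chain is empty exactly when the weight is $1$. Hence a free simple arm of $\Gamma_V$ is a chain of weight at least $2$, a \emph{dead arc}. At a vertex of a simple arm, the arms pointing away from $w$ are called \emph{outward}. They have the following property.
\begin{itemize}
\item[(S)] \emph{The outward arms at a vertex of a simple arm are simple, and at most one of them has weight greater than $1$.}
\end{itemize}
Indeed, the assertion on weights holds for a chain and survives a blow-up. Simplicity then follows by induction, starting from the outermost vertices. Invariance under blow-ups also shows that, for a non-empty simple arm $H$ at $w$ and $\tau\notin H$,
\begin{equation}\label{eq:simple}
\sum_{\sigma\in H}(\delta^0_\sigma-2)[m_{\sigma\tau}]=-[m_{w\tau}/\det H].
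\end{equation}

\begin{lemma}\label{lem:arm}
Let a non-empty arm $H$ at $w$ be a tree of rational curves attached by one edge.
\begin{enumerate}
\item[a)] One has $\prod_{\sigma\in H}m_{w\sigma}^{\delta^0_\sigma-2}=\det H/m_{ww}$.
\item[b)] If $H$ has no $(-1)$-vertex with $\delta^0_\sigma\le2$, then $\sum_{\sigma\in H}(\delta^0_\sigma-2)m_{w\sigma}\ge-m_{ww}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in H$ and let $H_1,\dots,H_k$ be the non-empty arms at $u$ not containing $w$. On each of them $m_{w\sigma}=m_{u\sigma}m_{wu}/m_{uu}$ and $\sum(\delta^0_\sigma-2)=-1$. We argue by induction. For a), take $u$ adjacent to $w$. The product equals $m_{wu}^{k-1}\prod_j(\det H_j/m_{wu})$, and (\ref{eq:arm}) applies. For a chain, b) follows from (\ref{eq:simple}). Otherwise take for $u$ the first vertex with $k\ge2$. Then the sum is at least $(k-1-k/2)m_{wu}\ge0$.
\end{proof}

On a QHS singularity, multiplying a) over the arms at $\tau(i)$ gives a version of the Torres condition:
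\begin{equation}\label{eq:Torres}
\prod_{\sigma\in\Gamma}(m^i_\sigma)^{\delta_\sigma-2}=\frac d{l_{ii}}\prod_{j:\ v_j\text{ is a curve}}l_{ij}.
\end{equation}
The left hand side is determined by the series.

The \emph{terminal chain} of $C_i$ is the path in $\Gamma_V$ from $\tau(i)$ to the nearest node $z_i$, both included. If there is no node, it is the whole graph. Let $h_i$ be the weight of the arm at $z_i$ which contains the arrow of $C_i$.

\begin{lemma}\label{lem:rays}
Let $r\ge2$. For $w\in\Gamma_V$ let $Z_w$ be the sum of the terms of $Z_V$ coming from $w$ and from its free arms. These terms lie on the ray of $\mm_w$.
\begin{enumerate}
\item[a)] Suppose that $\Gamma_V$ has a node and that the terminal chain of $C_i$ carries no mark. Then $Z_{z_i}\ne0$, and it consists of those terms of $Z_V$ whose exponents minimize all the ratios $\mu_j/\mu_i$ simultaneously. Moreover $m^j_{z_i}=h_il_{ij}$ for $j\ne i$.
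\item[b)] Let $S$ be a QHS singularity and let $T$ be the subtree spanned by the arrows and the marks. The ratio $m_\sigma^j/m_\sigma^i$ increases strictly along $[\tau(i),\tau(j)]$ and stays constant on the arms leaving this path. For $w\in T$, the sum $Z_w$ is the whole part of $Z_V$ on the ray of $\mm_w$. It is non-zero if $w$ is a node or a marked extremity of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions on rays and ratios follow from (\ref{eq:sep}). For a), note that $z_i$ separates $\tau(i)$ from all nodes, all ends and all $\tau(j)$, $j\neq i$; the last equality then follows from (\ref{eq:arm}). For b), note that any two vertices of $T$ lie on some path $[\tau(i),\tau(j)]$.

It remains to prove non-vanishing. Let $U$ be the subgraph formed by $w$ and its free arms, and let $e$ be the number of the other edges and arrows at $w$. Then $\deg Z_w=e-2+2b_1(U)+2\sum_{\sigma\in U}g_\sigma$. In our cases $e\ge1$. So the degree vanishes only if $e=2$ and $U$ is a tree of rational curves. Then $w$ is a node, so it has a free arm. By Lemma~\ref{lem:arm}b), $\sum_{\sigma\in U}(\delta_\sigma-2)m_{w\sigma}>0$.
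\end{proof}

On a QHS singularity, the \emph{splice diagram} of $V$ is obtained from $\Gamma_V$ as follows (cf.\ \cite{EN,NW}). One records the weights of the arms at each node and at each marked vertex, forgets the self-intersection numbers, and suppresses the unmarked vertices with $\delta_\sigma=2$. By (\ref{eq:paths}), the splice diagram and $d$ determine the series and the numbers $l_{ij}$, $i\neq j$.

\section{Collections whose Weil--Poincar\'e series do not determine the minimal resolution}
The dead arcs attached to the nodes of $\Gamma_0$ are called \emph{legs}, and their weights are their \emph{orders}. If $\Gamma_0$ is a star, its node is denoted by $o$.

\begin{example}[twins]\label{ex:twins}
We number the graphs $\E_7$ and $\E_8$ as in \cite{CDG}. The node is $E_3$, and the legs, read from the node, are $(E_2,E_1)$, $(E_4)$ and $(E_5,E_6,\dots)$. Consider monomial divisors $u$ and $u^*$ at smooth points of the exceptional divisor, given by the following table.
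$$
\begin{array}{c|c|c|c|c}
 & u & u^* & m_{uu}=m_{u^*u^*} & Z_{(u)}=Z_{(u^*)}\\ \hline
\E_7 & (1,2)\text{ on }E_2 & (2,1)\text{ on }E_7 & 8 & [6]-[2]-[3]-[4]\\
\E_8 & (1,6)\text{ on }E_6 & (2,5)\text{ on }E_8 & 18 & [12]-[4]-[6]-[9]
\end{array}
$$
The last two columns follow from (\ref{eq:paths}) and (\ref{eq:mono}). The pair $(m_{ou},m_{ou^*})$ equals $(8,6)$ on $\E_7$ and $(18,12)$ on $\E_8$.

A valuation \emph{lies over} a divisor $w$ if it equals $w$ or if, on the minimal resolution of $w$, it is centred at a point of $E_w$ lying on no other exceptional component. Let all valuations of $V$ lie over one divisor $u$. Identify neighbourhoods of their centres with neighbourhoods of as many smooth points of $E_{u^*}$, sending $E_u$ to $E_{u^*}$. Carry the valuations across, replacing $u$ by $u^*$ if it belongs to $V$. This gives a collection $V^*$ lying over $u^*$, and the construction is reversible. Two collections having the types of $V$ and $V^*$ are called \emph{twins}.

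Twins have the same series and the same $l_{ij}$. Indeed, for a divisor $\tau$ over $u$ let $\ell_\tau$ be its multiplicity in the pull-back of $E_u$. For a vertex $\sigma$ of $\Gamma_{(u)}$ one has $m_{\sigma\tau}=m_{\sigma u}\ell_\tau$. For $\sigma$ over $u$, the difference $m_{\sigma\tau}-\ell_\sigma\ell_\tau m_{uu}$ depends only on the local blow-ups. So the claim follows from the table. The types of twins differ, because their vectors $\mm_o$ do. The coincidences on $\E_7$ and $\E_8$ found in \cite{CDG,MZ} are instances of this construction.
\end{example}

A chain is called \emph{balanced} if it is symmetric. A star is \emph{balanced} if its legs of equal order are isomorphic.

\begin{example}[unbalanced graphs]\label{ex:unbal}
Consider a leg of a star, with continued fraction $a/q$. The divisors which are toric with respect to $E_o$ and to a curvette at the end of the leg correspond to the primitive positive vectors $(p,y)$ of the lattice $p\equiv qy\pmod a$. Here $p$ is the weight of the outward arm, and $y$ is the determinant of the chain between the divisor and $o$. The vector $(a,a^2)$ is primitive for every $q$. On two non-isomorphic legs of order $a$, curvettes at these divisors have different types. By (\ref{eq:CS}) and (\ref{eq:arm}) they have the same splice diagram.

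For a non-symmetric chain one uses in the same way the primitive vectors $(1,d)$ and $(d,1)$ of the lattice $\Z^2+\Z\frac1d(1,q)$ of the toric surface $S$.
\end{example}

A collection is \emph{degenerate} if the terminal chain of one of its curves carries a mark.

\begin{example}[degenerate collections]\label{ex:deg}
Let the mark of $v_j$ lie on the terminal chain of $C_i$, and let $p$ be the weight of its arm towards the arrow. By (\ref{eq:sep}) and (\ref{eq:arm}), every exponent satisfies $\mu_j=p\mu_i$. Replace $v_j$ by the monomial divisor with weight $p$ on $E_{\tau(i)}$ and weight $q$ on $\widetilde C_i$. The new vertices contribute nothing to the series, and (\ref{eq:mono}) gives again $\mu_j=p\mu_i$. So the series is unchanged, while $l_{ij}$ tends to infinity with $q$. Thus on any surface \emph{every} degenerate collection shares its series with infinitely many types. The example of \cite{FAOM} is of this sort.
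\end{example}

\begin{example}[mixed collections with one curve]\label{ex:one}
Let $C$ be an irreducible curve on any $S$, with its arrow at $\tau$. Put $n=d+1$ and $k=nm_{\tau\tau}+1$, and let $(p,h)$ be $(1,n)$ or $(n,1)$. Let $w$ be the monomial divisor with weight $p$ on $E_\tau$ and weight $k-pm_{\tau\tau}$ on $\widetilde C$. Let $v$ be a monomial divisor with weights $(h,1)$ at a general point of $E_w$. Both collections $(C,v)$ are non-degenerate and have the series
$$
P^W_C(t_1t_2^n)\,\frac{1-t_1^kt_2^{nk}}{1-t_1^kt_2^{nk+1}} .
$$
Their numbers $l_{12}=hk$ are different.
\end{example}

\begin{example}[three legs of different orders]\label{ex:three}
Take the star with a central $(-2)$-curve and legs $(-2)$, $(-6)$ and $(-3,-3,-2,-2)$, of orders $2$, $6$ and $18$. It is the graph of a rational singularity. A curvette at the leg $(-2)$ and a curvette at the second $(-3)$-curve both have $Z=\frac1{34}*([18]-[3]-[1])$. Their splice diagrams have one and two nodes respectively.
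\end{example}

\begin{example}[cusps]\label{ex:cusp}
Let $S$ be a cusp, and fix an edge of $\Gamma_0$. A curvette at the divisor (\ref{eq:Q}) has the series $1-t^{Q(p,q)}$, and its type determines $\{p,q\}$. The integral form $dQ$ has discriminant $d(d+4)$, which is not a square. Its values at coprime pairs are not divisible by any odd prime modulo which $d(d+4)$ is a non-residue. The sum of the reciprocals of these primes diverges, so the values form a set of density zero. On the other hand, a positive proportion of the pairs with $p,q\le R$ are coprime, and their values are $O(R^2)$. Hence arbitrarily many types of irreducible curves can share a series.
\end{example}

\section{Main statements}
A collection is \emph{admissible} if all its valuations are of the same kind, or if it is non-degenerate and contains at least two curves. Consider the following condition on $S$.
\begin{itemize}
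\item[$(*)$] The graph $\Gamma_0$ is a chain or a star of rational curves. If it has exactly three legs and their orders are pairwise different, then these orders are $(2,3,4)$ or $(2,3,5)$.
\end{itemize}
Every quotient singularity satisfies $(*)$: its graph is a chain or a star with legs of orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ \cite{Brieskorn}.

\begin{theorem}\label{th:1}
Let $S$ satisfy $(*)$, let $V$ be an admissible collection, and let $V'$ be any collection. Then $P^W_V=P^W_{V'}$ if and only if one of the following two mutually exclusive statements holds:
\begin{enumerate}
\item[1)] $V$ and $V'$ have the same splice diagram;
\item[2)] $S$ is of type $\E_7$ or $\E_8$, and $V$ and $V'$ are twins.
\end{enumerate}
If $\Gamma_0$ is balanced, then 1) means that $V$ and $V'$ have the same type.

For a non-admissible $V$ the same is true if, besides $P^W_V=P^W_{V'}$, one requires $l_{ij}=l'_{ij}$ whenever $v_i$ is a curve valuation and $v_j$ is divisorial.
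\end{theorem}

\begin{corollary}\label{cor:1}
On a rational double point, the Weil--Poincar\'e series of an admissible collection determines its type, with one exception: $S$ is of type $\E_7$ or $\E_8$ and the whole collection lies over a single divisor $u$ or $u^*$ of Example~\ref{ex:twins}. In that case exactly two types have this series.
\end{corollary}

\begin{corollary}\label{cor:2}
On a quotient singularity, at most two types have the series of a given admissible collection. The series determines the types of all admissible collections if and only if $S$ is none of the following: $\E_7$; $\E_8$; a cyclic quotient $\frac1d(1,q)$ with $q^2\not\equiv1\pmod d$; a tetrahedral singularity whose two legs of order $3$ are different.
\end{corollary}

\begin{theorem}\label{th:2}
For a normal surface singularity $S$ the following are equivalent:
\begin{enumerate}
\item[1)] $S$ is not a cusp;
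\item[2)] there is a number $c(S)$ such that, for every $r$, at most $c(S)$ types of curves with $r$ components have the same Weil--Poincar\'e series.
\end{enumerate}
On a QHS singularity, in particular on a rational one, the same bound holds for the series of every admissible collection.
\end{theorem}

\begin{remark}
By Examples~\ref{ex:deg} and~\ref{ex:one}, neither condition on mixed collections can be omitted from the first assertion of Theorem~\ref{th:1}, whatever the surface. By Example~\ref{ex:three}, that assertion does not extend to all rational singularities. We do not give a list of the coincidences for surfaces which fail $(*)$. Example~\ref{ex:unbal}, applied to stars with many legs of equal order, shows that $c(S)$ cannot be chosen independently of $S$.
\end{remark}

\section{The case of one valuation}
Divisorial valuations will be reduced to curves in Section~\ref{sec:several}. Here we consider one irreducible curve $C$ on a surface which is not a cusp.

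We work over a fixed resolution, the \emph{base}, with a distinguished subgraph $K$, the \emph{core}. If $\Gamma_0$ has a node, the base is the minimal resolution and $K$ is $\Gamma_0$ without its legs. If $S$ is a cyclic quotient, we choose a divisor $o$ whose minimal resolution graph is a chain. This resolution is the base, $K=\{o\}$, and the arms at $o$ play the role of the legs.

Let $\Sigma$ consist of the vertices of $K$ and of the divisors (\ref{eq:Q}) at its edges. We view the latter as interior points of the edges. In any resolution dominating the base, the complement of $\Sigma$ is a union of simple arms.

Take the smallest resolution of $C$ dominating the base. The arrow lies in a simple arm attached at some $x\in\Sigma$. Let $a$ be the weight of this arm. If $C$ enters a leg, $a$ is its order, and otherwise $a=1$. Put $N=m^1_x$. The \emph{position} of $C$ consists of $x$, $N$ and the leg which $C$ enters, if any.

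Let $w_1,\dots,w_k$ be the successive nodes after $x$ on the path to the arrow. By (S), the outward arms at $w_j$ are one dead arc, of weight $p_j\ge2$, and an arm of weight $1$ containing the arrow. Let $\beta_j=m^1_{w_j}/p_j$ be the multiplicity at the end of this dead arc. The sum
$$
Y_x=\sum_\sigma(2g_\sigma-2+\delta^0_\sigma)[m_{x\sigma}/m_{xx}]
$$
depends only on $x$.

\begin{lemma}\label{lem:formula}
One has
\begin{gather}
Z_C=N*Y_x+[N/a]+\sum_{j=1}^k\bigl([p_j\beta_j]-[\beta_j]\bigr),\label{eq:Z}\\
N/a<\beta_1<p_1\beta_1<\beta_2<\dots<p_k\beta_k,\label{eq:order}\\
m_{xw_j}=\frac{m_{xx}\,p_1\cdots p_j}a,\quad N=\frac{m_{xx}\,p_1\cdots p_k}a,\quad
\beta_j=\frac{m_{w_jw_j}\,p_{j+1}\cdots p_k}{p_j}.\label{eq:N}
\end{gather}
In particular $Z_C$, $x$ and $N$ determine $a$ and all $p_j$, $\beta_j$, $m_{w_jw_j}$.
\end{lemma}

\begin{proof}
Equation (\ref{eq:Z}) follows from (\ref{eq:sep}) and (\ref{eq:simple}), and (\ref{eq:N}) follows from (\ref{eq:arm}). By (\ref{eq:CS}) and (\ref{eq:sep}), the function
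$$
\alpha(w)=m_{ww}/m_{xw}^2
$$
increases strictly along the path from $x$ to the arrow. In view of (\ref{eq:N}), the inequalities $\alpha(x)<\alpha(w_1)<\alpha(w_2)<\dotsb$ give (\ref{eq:order}).
\end{proof}

The \emph{pre-resolution} of $C$ is obtained from the base by blowing up double points of the exceptional divisor until $\widetilde C$ meets it at a smooth point, lying on a component $E_f$.

\begin{lemma}\label{lem:pre}
The position and the series of $C$ determine the pre-resolution, the component $E_f$, and the equisingularity type of the plane germ $E_f\cup\widetilde C$.
\end{lemma}

\begin{proof}
If $C$ enters no leg, then $f=x$. Suppose that it enters a leg with end $\varepsilon$. Then either $f=w_1$ is a point of the subdivided leg before $\varepsilon$, or $f=\varepsilon$. Since $\alpha$ is strictly increasing, the first case occurs exactly when $k\ge1$ and $m_{w_1w_1}/p_1^2<m_{\varepsilon\varepsilon}$, and then the number $m_{w_1w_1}/p_1^2$ locates $w_1$ on the leg.

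Each node $w_j$ beyond $f$ is a monomial divisor with weights $(p_j,q_j)$ at a smooth point of $E_f$ (for the first of them) or of $E_{w_{j-1}}$. The pairs $(p_j,q_j)$ are the Newton pairs of $\widetilde C$ relative to $E_f$. They are given by Lemma~\ref{lem:formula} and (\ref{eq:mono}).
\end{proof}

\begin{lemma}\label{lem:star}
Let $\Gamma_0$ be a star satisfying $(*)$, and let $C$, $C'$ be irreducible curves with the same series and $N<N'$. Then $S$ is of type $\E_7$ or $\E_8$, the node $w_1$ is a divisor $u^*$, and $C'$ lies over a divisor $u$.
\end{lemma}

\begin{proof}
Let $a_1\le\dots\le a_n$ be the orders of the legs. Let $F(s)$ be minus the sum of the coefficients of $Z_C$ at the exponents not exceeding $s$. By (\ref{eq:Z}),
$$
F=\one_{[N,\infty)}+\sum_\nu\one_{[N/a_\nu,\,N)}+\one_B,\qquad B=\bigcup_j[\beta_j,p_j\beta_j)\subset(N/a,\infty),
$$
where $\nu$ runs over the legs which $C$ does not enter. The intervals $[\beta_j,p_j\beta_j)$ are the connected components of $B$, and the ratio of the endpoints of each is an integer at least $2$. The curve $C'$ gives a second expression for the same function $F$. We compare the two.

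From $N$ on one has $F\le2$. Looking just below $N'$, we get that $n=3$ and that $C'$ enters a leg. The second expression shows that $F=0$ below $N'/a_3$ and $F\le1$ below $N'/a_2$. Since $F(N/a_3)=0$, the curve $C$ enters the third leg and $a_2<a_3$. Then $F(N/a_2)\ge1$ and $F(N/a_1)\ge2$, so
$$
1<\rho:=N'/N\le\min(a_3/a_2,\ a_2/a_1).
$$
Thus the three orders are different. By $(*)$ they are $(2,3,a_3)$ with $a_3\in\{4,5\}$.

Rescale the variable $s$ so that $N=6$. Then $B\subset(1,\infty)$, so no component of $B$ is contained in $(0,2)$ or in $(2,3)$. Put $D=\one_B-\one_{B'}$. There are three cases.

\smallskip\noindent{\bf Case $a'=2$.}
Here $D=\one_{[6\rho/a_3,2)}+\one_{[2\rho,3)}+\one_{[6,6\rho)}$ and $B'\subset(3\rho,\infty)$. Each of the first two intervals is empty or a component of $B$, hence empty. This gives $a_3/3=\rho=3/2$, which is impossible.

\smallskip\noindent{\bf Case $a'=3$.}
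Here $D=\one_{[6\rho/a_3,2)}-\one_{[3,3\rho)}+\one_{[6,6\rho)}$ and $B'\subset(2\rho,\infty)$. Again the first interval is empty, so $a_3=4$ and $\rho=4/3$. The sets $B$ and $B'$ agree below $3$, they miss $(0,2]$, and $3\notin B$. Hence they miss $(0,3)$. As $3\in B'$ and $6\notin B'$, we obtain $\beta'_1=3$, $p'_1=2$ and $\beta_1=4$.

\smallskip\noindent{\bf Case $a'=a_3$.}
Here $D=-\one_{[2,2\rho)}-\one_{[3,3\rho)}+\one_{[6,6\rho)}$. The sets $B$ and $B'$ agree below $2$ and $2\notin B$, so they miss $(0,2)$. Hence $\beta'_1=2$ and $[2,4)\subset B'$. Then $[2\rho,3)$ is empty or a component of $B$, so $\rho=3/2$ and $a_3=5$. As $[2,9/2)\subset B'$ and $6\notin B'$, we obtain $p'_1=3$ and $\beta_1=9/2$.

\smallskip
We now identify the surface in the last two cases. Let $y$ be the determinant of the chain strictly between $o$ and $w'_1$. Equations (\ref{eq:CS}) and (\ref{eq:N}) give
$$
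\frac{\beta'_1}{N'}=\frac1{a'}+\frac y{p'_1m_{oo}},\qquad m_{oo}=\frac{6a_3}d .
$$
In both cases this reads $yd=2$. Let $-b$ be the self-intersection number of $E_o$, and let $2/1$, $3/q_2$, $a_3/q_3$ be the continued fractions of the legs. Then $d=6a_3b-3a_3-2a_3q_2-6q_3$ has the parity of $a_3$. So $d=2$ if $a_3=4$, and $d=1$ if $a_3=5$. The only solution is $b=2$, $q_2=2$, $q_3=a_3-1$. Thus $S$ is $\E_7$ or $\E_8$ respectively.

By (\ref{eq:N}), $m_{w'_1w'_1}$ equals $6$ on $\E_7$ and $12$ on $\E_8$. As in the proof of Lemma~\ref{lem:pre}, this means that $w'_1$ is $E_2$, respectively $E_6$. Similarly $m_{w_1w_1}/p_1^2$ equals $2=m_{77}+\frac12$, respectively $\frac92=m_{88}+\frac52$. By (\ref{eq:mono}), $w_1$ is a divisor $u^*$. In particular $p_1=2$ and $p_1\beta_1=N'$.

If $w'_1$ is the last node of $C'$, then $C'$ is a curvette at it and lies over a divisor $u$. Otherwise $\beta'_2>N'$, because $B$ and $B'$ agree from $N'$ on and $B'$ misses $[6,N')$. For the weights $(p,q)$ of $w'_2$ this inequality says that $q/p>m_{ow'_1}-m_{w'_1w'_1}$. The right hand side is $2$ on $\E_7$ and $6$ on $\E_8$. So $C'$ lies over a divisor $u$ again.
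\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Gamma_0$ have a node. There is a number $c_1$, depending only on $S$, such that the irreducible curves with a given series have at most $c_1$ different pairs $(x,N)$.
\end{lemma}

\begin{proof}
Put $M=\max_{\sigma\in\Gamma_0}m_{\sigma\sigma}$.

\smallskip\noindent{\bf Case $m_{xx}>M$.}
Then $x$ is interior to an edge of $K$, and $a=1$. The exponents of $Y_x$ have the form $m_{x\tau}/m_{xx}$ with $\tau\in\Gamma_0$, and they are less than $1$ by (\ref{eq:CS}).

We claim that $Y_x\ne0$. The sum of its exponents, counted with their coefficients, is
$$
\sum_{w\in K}\frac{m_{xw}}{m_{xx}}\Bigl(2g_w-2+n_w+\sum_H\bigl(1-\tfrac1{\det H}\bigr)\Bigr),
$$
where $n_w\ge1$ is the valency of $w$ in $K$ and $H$ runs over the legs at $w$. A vertex with $n_w=1$ has positive genus or at least two legs, so every summand is non-negative. If all of them vanish, then all genera are zero, and $K$ is a chain or a cycle without legs. In the first case $\deg Y_x=-2$. The second case is excluded, since $\Gamma_0$ has a node. This proves the claim.

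Let $Y_x$ have $n$ exponents, $1\le n\le|\Gamma_0|$. By (\ref{eq:Z}) and (\ref{eq:order}), the exponents of $Z_C$ after the first $n$ are $N,\beta_1,p_1\beta_1,\dots$. So $Z_C$ and $n$ determine $N$ and $m_{xx}=N/(p_1\cdots p_k)$. The first exponent then gives $m_{x\tau}$ for some $\tau\in\Gamma_0$. Once $n$, $\tau$ and the edge are chosen, we know the values at $(p,q)$ of a linear form and of the non-degenerate form $Q$. This leaves at most two points $x$.

\smallskip\noindent{\bf Case $m_{xx}\le M$.}
By (\ref{eq:Q}) there are finitely many pairs $(x,a)$. Fix one and put $A=Y_x+[1/a]$. By (\ref{eq:Z}) and (\ref{eq:N}), the product $\prod\mu^{c_\mu}$ over the terms $c_\mu[\mu]$ of $Z_C$ is a known constant times $N^{\deg A+1}$. This determines $N$ unless $\deg A=-1$.

Let $\deg A=-1$, and let $R$ be the largest exponent of $A$. Since $\beta_j>2^{j-1}N/a$, the number of exponents of $Z_C$ not exceeding $RN$ is bounded in terms of $S$. It therefore suffices to find one of them whose ratio to $N$ lies in a fixed finite set. If an exponent of $N*A$ survives in $Z_C$, we take it. Otherwise each term of $N*A$ cancels one of the terms $[p_j\beta_j]$ or $-[\beta_j]$, whose exponents are all different. As $\deg A=-1$, for some $j$ the term $[p_j\beta_j]$ is cancelled and $-[\beta_j]$ is not. Then $\beta_j/N$ is an exponent of $A$ divided by the integer $p_j<aR$.
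\end{proof}

\section{The case of several valuations}\label{sec:several}
We first recover the numbers $l_{ij}$ and reduce the problem to curves.

\begin{proposition}\label{prop:Gram}
Let $S$ be a QHS singularity and let $P^W_V=P^W_{V'}$. Suppose that $V$ is admissible, or that $l_{ij}=l'_{ij}$ whenever $v_i$ is a curve valuation and $v_j$ is divisorial. Then $l_{ij}=l'_{ij}$ for all $i\ne j$, and $l_{jj}=l'_{jj}$ for all divisorial $v_j$.
\end{proposition}

\begin{proof}
Deleting the divisorial coordinates gives the series of the subcollection of curves. If there are two curves, their intersection number is given by (\ref{eq:Torres}). If there are more, Lemma~\ref{lem:rays}a) gives the ratios $l_{ij}:l_{ik}$ for each $i$, and (\ref{eq:Torres}) gives $\prod_{j\ne i}l_{ij}$. So the numbers $l_{ij}$ between curves agree.

Let $V$ be mixed and admissible, let $v_i$ be a curve valuation and let $v_j$ be divisorial. The path from the arrow of $C_i$ to $\tau(j)$ passes through $z_i\neq\tau(j)$. Prolong it to an extremity of $T$. This is a marked vertex $w$ or the arrow of a curve $C_k$. In the second case $w:=z_k$ lies beyond $\tau(j)$, because $V$ is non-degenerate. By Lemma~\ref{lem:rays}b), $Z_{z_i}$ and $Z_w$ supply exponents with different ratios $\mu_j/\mu_i$. Since this holds for all such $i,j$, Example~\ref{ex:deg} shows that $V'$ is non-degenerate too. Now Lemma~\ref{lem:rays}a) applies to both collections. It gives $l_{ij}:l_{ik}$ for a second curve $C_k$, and hence $l_{ij}=l'_{ij}$.

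In all cases the projection formula now gives equal series for the divisorial subcollections. Equation (\ref{eq:Torres}) for the single valuation $v_j$ gives $l_{jj}$. For a divisorial pair $(v_j,v_k)$, the least ratio $\mu_k/\mu_j$ among the exponents is $l_{jk}/l_{jj}$, by Lemma~\ref{lem:rays}b).
\end{proof}

Let $\widehat V$ be obtained from $V$ by replacing each divisorial valuation with three general curvettes at it. The graph $\Gamma_{\widehat V}$ is $\Gamma_V$ with three arrows in place of each mark. The sum $Z_{\widehat V}$ is obtained from $Z_V+3\sum_j[\mm_{\tau(j)}]$, where $v_j$ runs over the divisorial valuations, by repeating the divisorial coordinates. So, under the hypotheses of Proposition~\ref{prop:Gram}, $\widehat V$ and $\widehat V'$ have the same series and the same intersection numbers. Moreover, $V$ and $V'$ have the same type, have the same splice diagram, or are twins exactly when $\widehat V$ and $\widehat V'$ have the corresponding property. \emph{From now on all collections consist of curves.}

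\begin{proposition}\label{prop:type}
Let $V$ and $V'$ have the same series and the same $l_{ij}$, $i\ne j$. If an isomorphism of the graphs of their bases sends the position of each $C_i$ to that of $C'_i$, then $V$ and $V'$ have the same type.
\end{proposition}

\begin{proof}
By the projection formula and Lemma~\ref{lem:pre}, the pre-resolutions, the components $E_{f_i}$ and the types of the germs $E_{f_i}\cup\widetilde C_i$ agree. On the common pre-resolution of all the curves,
$$
\widetilde C_i\cdot\widetilde C_j=l_{ij}-(\widetilde C_i\cdot E_{f_i})(\widetilde C_j\cdot E_{f_j})\,m_{f_if_j}.
$$
These numbers tell which strict transforms pass through the same point. At each such point, the types of the components and their pairwise intersection numbers determine the resolution of the plane germ \cite{Wall}.
\end{proof}

\begin{proposition}\label{prop:diagram}
Let $V$ and $V'$, on a QHS singularity, have the same series and the same $l_{ij}$, $i\ne j$. Let the cores of their bases be single vertices $o$ and $o'$, which are nodes of $\Gamma_V$ and $\Gamma_{V'}$ and have legs of the same orders. If $\mm_o=\mm'_{o'}$, then there is an isomorphism of the splice diagrams sending $o$ to $o'$.
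\end{proposition}

\begin{proof}
We reconstruct the diagram of $V$ from these data. The product of the orders is $d\,m_{oo}$. Lemma~\ref{lem:formula} gives, for each curve, the numbers $a$, $p_j$ and $\alpha(w_j)$. By (\ref{eq:sep}), the paths from $o$ to $C_i$ and to $C_j$ part at the vertex where $\alpha=l_{ij}/(m^i_om^j_o)$. By (S), the nodes of $\Gamma_V$ are $o$, these parting vertices, and the nodes $w_j$ of the individual curves. Since $\alpha$ is strictly increasing, we know the tree formed by the nodes and the arrows.

At $o$, the weights of the arms with arrows are the numbers $a$, and the remaining legs are dead arcs. Let $w\ne o$ be a node. If it is a node of no individual curve, all its outward weights are $1$. Otherwise exactly one outward arm has weight $p>1$, and $p$ is the corresponding $p_j$. The curves in this arm are precisely those which pass through $w$ without having it as a node. If there are none, the arm is a dead arc. So all outward weights are known. They give $m_{ow}$ by (\ref{eq:arm}). The inward weight is then determined, since the product of all weights at $w$ is $d\,m_{ww}=d\,\alpha(w)m_{ow}^2$.
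\end{proof}

\begin{lemma}\label{lem:pair}
Let $S$ be a QHS singularity. Let $w$ be a node of $\Gamma_{C_1}$ with three arms: $H_1$, $H_2$, and a simple arm of weight $1$ containing the arrow. Fix $s\le m^1_w$, and let $X_k$ be the sum of the terms of $Z_{C_1}$ which come from $H_k$ and have exponents less than $s$. Assume that $X_1$, $X_2$ and $X_1+X_2$ are non-zero.

For a second curve $C_2$, consider the terms of $Z_{(C_1,C_2)}$ with $\mu_1<s$. The least ratio $\mu_2/\mu_1$ among them is $m^2_w/m^1_w$. The sum of the terms having this ratio, with the second coordinate deleted, is $X_2$ if $C_2$ enters $H_1$, is $X_1$ if $C_2$ enters $H_2$, and is $X_1+X_2$ otherwise.
\end{lemma}

\begin{proof}
In the graph of the pair, the arms at $w$ other than $H_1$ and $H_2$ have weight $1$. By (\ref{eq:sep}) and (\ref{eq:arm}), their vertices satisfy $m^1_\sigma\ge m^1_w$. If $C_2$ does not enter $H_k$, this arm is unchanged and $m^2_\sigma/m^1_\sigma=m^2_w/m^1_w$ on it. If $C_2$ enters $H_k$, the ratio is strictly greater on the whole arm, by (\ref{eq:sep}).
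\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1} and of its corollaries]
We have seen that 1) and 2) each imply equality of the series and of the numbers $l_{ij}$. In a star, $o$ is the only vertex with three or more weights greater than $1$, by (S). Hence the splice diagram determines $\mm_o$, and 1) and 2) exclude each other. Conversely, by the reduction above we may assume that $V$ and $V'$ are collections of curves with the same series and the same $l_{ij}$.

\medskip\noindent{\bf Case of a star with $\mm_o=\mm'_o$.}
Proposition~\ref{prop:diagram} gives 1). The isomorphism of the diagrams induces a permutation of the legs preserving their orders. If $\Gamma_0$ is balanced, it comes from an automorphism of $\Gamma_0$, and the types coincide by Proposition~\ref{prop:type}. The only unbalanced stars among quotient singularities are the tetrahedral ones in Corollary~\ref{cor:2}. They admit two such permutations, and hence at most two types.

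\medskip\noindent{\bf Case of a star with $\mm_o\ne\mm'_o$.}
Write $N_i=m^i_o$ and assume that $N_1<N'_1$. By Lemma~\ref{lem:star}, $S$ is $\E_7$ or $\E_8$, the curve $C_1$ lies over some $u^*$, and $C'_1$ lies over some $u$. Put $\ell_i=N_i/m_{ou^*}$; then also $\ell_1=N'_1/m_{ou}$.

Fix $j\neq1$. Apply Lemma~\ref{lem:pair} to $(C_1,C_j)$ with $w=u^*$, and to $(C'_1,C'_j)$ with $w=E_2$ on $\E_7$ and $w=E_6$ on $\E_8$. In both cases take $s=N_1$, and let $H_1$ be the dead arc at $w$. With exponents divided by $\ell_1$, the sums are as follows.
$$
\begin{array}{c|cc|cc}
 & -X_1 & -X_2 & -X'_1 & -X'_2\\ \hline
\E_7 & [4] & [2]+[3] & [3] & [2]+[4]\\
\E_8 & [9] & [4]+[6] & [4] & [6]+[9]
\end{array}
$$
The two pairs have the same series, and the only possible match is $X_1+X_2=X'_1+X'_2$. So $C_j$ lies over $u^*$, and $C'_j$ lies over $E_2$, respectively $E_6$. Equality of the least ratios gives $N_j/N_1=N'_j/N'_1$. Hence $N'_j=\ell_jm_{ou}>N_j$. By Lemma~\ref{lem:star}, $C'_j$ lies over a divisor $\tilde u$ of the same sort as $u$.

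Since $C_1$ and $C_j$ lie over $u^*$, one has $l_{1j}\ge\ell_1\ell_jm_{u^*u^*}$. If $\tilde u\ne u$, then $l'_{1j}=\ell_1\ell_jm_{u\tilde u}<\ell_1\ell_jm_{uu}$ by (\ref{eq:CS}), a contradiction. Thus all of $V$ lies over $u^*$ and all of $V'$ lies over $u$. The collection $(V')^*$ has the same series, the same $l_{ij}$ and the same $\mm_o$ as $V$. By the previous case it has the type of $V$. This proves 2), and shows that exactly two types have this series.

\medskip\noindent{\bf Case of a chain.}
If $\Gamma_V$ has no node, it is $\Gamma_0$ with the first arrow at one extremity and possibly a second arrow at the other. Then $Z_V$ is $-[1/d]$ or $0$. The same description holds for $V'$: for $r=2$ this follows from Lemma~\ref{lem:rays}b), and for $r=1$ from the next paragraph. So the assertions are clear. Assume that both graphs have nodes. We choose bases satisfying the hypotheses of Proposition~\ref{prop:diagram}.

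Suppose that $\Gamma_{C_1}$ has a node, and let $o$ be the one farthest from the arrow. By (S), applied with any vertex of $\Gamma_0$ as the core, its arms are two dead arcs, of weights $a_1$ and $a_2$, and a simple arm of weight $1$ containing the arrow. So $o$ defines a base. By Lemma~\ref{lem:formula}, $Z_{C_1}$ is $[N]-[N/a_1]-[N/a_2]$ plus terms with exponents greater than $N=m^1_o$. Hence the series detects this situation and gives $a_1$, $a_2$ and $m^1_o$. Lemma~\ref{lem:pair} with $w=o$ and $s=N$ gives the other coordinates of $\mm_o$.

Suppose that $\Gamma_{C_1}$ has no node. Then the whole graph $\Gamma_V$ is a simple arm attached to $\widetilde C_1$, and (S) applies to it. Take $o=z_1$. All its arms are simple, and at most two have weight greater than $1$, so $o$ defines a base. By Lemma~\ref{lem:rays}a) the series determines $Z_o$, whose largest exponent is $\mm_o$. The two weights which may exceed $1$ are $h_1=m^2_o/l_{12}$ and $d\,m^1_o$.

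Making the same choice for $V'$, we obtain 1) from Proposition~\ref{prop:diagram}. Number the two sides of $o$ in its base, and let $a_1,a_2$ be their weights, an empty side having weight $1$. Carry this numbering to $o'$ by the isomorphism of the diagrams. In the toric description of $S$, each of $o$, $o'$ is given by $\frac1d(a_1,a_2)$ or by $\frac1d(a_2,a_1)$. So there are at most two bases with numbered sides, and they are isomorphic if $\Gamma_0$ is symmetric. By Proposition~\ref{prop:type} there are at most two types, and only one in the symmetric case.

\medskip
The graphs of rational double points are balanced, and the chain of $\frac1d(1,q)$ is symmetric exactly when $q^2\equiv1\pmod d$. Together with Examples~\ref{ex:twins} and~\ref{ex:unbal}, this gives both corollaries.
\end{proof}

We turn to Theorem~\ref{th:2}. Assume that $\Gamma_0$ has a node, and let $(x_i,N_i)$ be the pair $(x,N)$ of $C_i$. For $x,y\in\Sigma$ put
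$$
\kappa(x,y)=\frac{m_{xy}^2}{m_{xx}m_{yy}} .
$$
The function $-\log\kappa$ is the angular distance of \cite{GR}. By (\ref{eq:CS}), $\kappa(x,y)=1$ only if $x=y$. The next two lemmas will make the bound independent of $r$.

\begin{lemma}\label{lem:angle}
Put $\theta(\sigma)=m^2_\sigma/m^1_\sigma$. The series of $(C_1,C_2)$ and the number $l_{12}$ determine $\theta(x_1)$ and $\theta(x_2)$, and hence $\kappa(x_1,x_2)=\theta(x_1)/\theta(x_2)$.
\end{lemma}

\begin{proof}
The last equality follows from (\ref{eq:sep}). By symmetry it suffices to find $\theta(x_2)$. The data determine the function
$$
\Phi(s)=\sum_{\theta(\sigma)>s}(2g_\sigma-2+\delta_\sigma)\,m^1_\sigma-l_{12}.
$$
We show that $\Phi(s)<0$ if and only if $s\ge\theta(x_2)$.

Let $\Lambda$ be the subgraph formed by the vertices in $\Sigma$ and the path from $x_1$ to the arrow of $C_1$, this arrow included. Its complement consists of simple arms. Let the arm containing the arrow of $C_2$ be attached at $y\in\Lambda$. By (\ref{eq:sep}), $\theta(y)=\theta(x_2)$, and $\theta\le\theta(y)$ outside this arm. Along the path from $y$ to $\tau(2)$ the function $\theta$ increases strictly, and it stays constant on free arms. When the set $\{\theta>s\}$ is non-empty it contains $\tau(2)$, and subtracting $l_{12}=m^1_{\tau(2)}$ amounts to erasing the arrow of $C_2$.

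If $s\ge\theta(y)$, the set $\{\theta>s\}$ is empty or is a simple arm not containing $\tau(1)$. So $\Phi(s)<0$ by (\ref{eq:simple}).

If $s<\theta(y)$, this set is a union of groups, each consisting of a vertex $w\in\Lambda$ and the components $H$ of $\Gamma\setminus\Lambda$ attached to it. By (\ref{eq:simple}), such a group contributes
$$
m^1_w\Bigl(2g_w-2+n_w+\sum_H\bigl(1-\tfrac1{\det H}\bigr)\Bigr),
$$
where $n_w\ge1$ is the valency of $w$ in $\Lambda$. If $n_w=1$, then $w$ is a node of $\Gamma_0$ which has positive genus or at least two legs not entered by $C_1$. So all contributions are non-negative.
\end{proof}

\begin{lemma}\label{lem:three}
Let $y_1,y_2,y_3\in\Sigma$ be different interior points of an edge of $K$, and let $x\in\Sigma$ be interior to the same edge. If $x'\in\Sigma$ and $\kappa(x',y_k)=\kappa(x,y_k)$ for $k=1,2,3$, then $x'=x$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $x'$ differ from all $y_k$, and that $y_1<y_2<y_3$ along the edge. Put $\langle z,y\rangle=m_{zy}/\sqrt{m_{zz}}$, so that $\langle x',y_k\rangle=\langle x,y_k\rangle$.

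Identify the points of the edge with their weight vectors. For $z\in\Sigma$, the equations defining the inverse matrix say that $y\mapsto m_{zy}$ is linear in these vectors, apart from one concave break at $z$ if $z$ is interior to the edge. Hence, if $y=\lambda y_-+\mu y_+$ lies strictly between $y_-$ and $y_+$, then
\begin{equation}\label{eq:lin}
\langle z,y\rangle=\lambda\langle z,y_-\rangle+\mu\langle z,y_+\rangle
\end{equation}
holds exactly when $z$ is not strictly between $y_-$ and $y_+$.

Applied to $y_1,y_2,y_3$, this shows that $x'$ is between $y_1$ and $y_3$ if and only if $x$ is. On that interval $z\mapsto m_{zy_3}/m_{zy_1}$ is fractional linear, and it is non-constant by (\ref{eq:CS}). So $x=x'$ in this case.

Otherwise let, say, $x>y_3$. Exchanging $x$ and $x'$ if necessary, we may assume that $x'$ is not strictly between $y_1$ and $x$. Then (\ref{eq:lin}) for the triple $y_1,y_3,x$ holds both for $z=x$ and for $z=x'$. It gives $\langle x',x\rangle=\langle x,x\rangle$, that is, $\kappa(x,x')=1$.
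\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Cusps are treated in Example~\ref{ex:cusp} and cyclic quotients in Corollary~\ref{cor:2}. The assertion on admissible collections follows from the one on curves by passing to $\widehat V$. So let $\Gamma_0$ have a node, and fix the series of a collection of $r$ curves. Below, ``bounded'' means bounded in terms of $S$ alone.

\medskip\noindent{\bf Step 1: the intersection numbers.}
Let $r\ge2$. By Lemma~\ref{lem:rays}a) and the symmetry of $l_{ij}$, the series determines all the ratios $l_{ij}/l_{12}$. We show that $l_{12}$ has boundedly many possible values.

Write the largest exponent of $Z_{z_i}$ as $\vartheta_i\mm_{z_i}$. We claim that $\vartheta_i$ lies in a finite set $\Theta$ depending only on $S$. Put $w=z_i$, and let $M$ be as in Lemma~\ref{lem:bounded}. The exponents of $Z_w$ have the form $(m_{w\sigma}/m_{ww})\mm_w$, where $\sigma$ is $w$, or a node or an end in a free arm at $w$.
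\begin{itemize}
\item If $\sigma\in\Gamma_0$, then $m_{w\sigma}\le\sqrt{Mm_{ww}}$ by (\ref{eq:CS}).
\item A node $\sigma\notin\Gamma_0$, $\sigma\neq w$, has an outward simple arm of weight $1$. By minimality this arm contains an arrow, and therefore it contains $w$. So $m_{w\sigma}\ge m_{\sigma\sigma}$ by (\ref{eq:arm}), and $m_{w\sigma}<m_{ww}$ by (\ref{eq:CS}).
\item At an end, $m_{w\sigma}$ is smaller than at the node to which its dead arc is attached.
\end{itemize}
Hence $\vartheta_i=1$ if $m_{ww}>M$. Otherwise all these numbers $m_{w\sigma}$ lie in $\frac1d\Z\cap(0,M]$. This proves the claim.

Since $m^j_{z_i}=h_il_{ij}$, the series determines the products $\vartheta_ih_il_{12}$. At least one $h_i$ is bounded. To see this, consider the nodes which have an outward arm containing an arrow, and take one farthest from $\Sigma$. By (S), every node outside $\Sigma$ is among those considered. So the outward arms with arrows at the chosen node are terminal chains. If the node is in $\Sigma$, their weights are $1$ or orders of legs. If it is not, one of them has weight $1$.

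Thus $\min_i\vartheta_ih_i$ is a bounded element of $\Theta\cdot\Z_{>0}$, and there are finitely many such elements. As $l_{12}\min_i\vartheta_ih_i$ is known, there are boundedly many possibilities for the numbers $(l_{ij})_{i\ne j}$. Fix one of them. This fixes the series of all subcollections.

\medskip\noindent{\bf Step 2: the points $x_i$.}
Consider the set of all possible tuples $(x_1,\dots,x_r)$. By Lemma~\ref{lem:bounded}, each coordinate takes at most $c_1$ values. By Lemma~\ref{lem:angle}, the numbers $\kappa(x_i,x_j)$ are the same for all tuples. Choose a non-constant coordinate, split the set according to its value, and repeat this in each part until the parts are single tuples.

At each step, in each resulting part, the newly fixed point differs from the points fixed before it. Otherwise the equality $\kappa=1$ would have made the coordinate constant. By Lemma~\ref{lem:three}, for the same reason, it is not interior to an edge whose interior already contains three fixed points. If $K$ has $k_0$ vertices and $k_1$ edges, there are therefore at most $k_0+3k_1$ successive splittings. So there are at most $c_1^{k_0+3k_1}$ tuples. Fix one of them.

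\medskip\noindent{\bf Step 3: the positions.}
There are at most $c_1$ values of $N_1$. Each of them determines all $N_j$, since Lemma~\ref{lem:angle} gives
$$
\frac{m^j_{x_j}}{m^1_{x_j}}=\frac{N_j\,m_{x_1x_1}}{N_1\,m_{x_1x_j}} .
$$
Lemma~\ref{lem:formula} then tells which curves enter legs. By (\ref{eq:sep}), two such curves with $x_i=x_j=x$ enter the same leg if and only if $l_{ij}>N_iN_j/m_{xx}$. So, if $\Gamma_0$ has $L$ legs, there are at most $L!$ ways to complete the positions. By Proposition~\ref{prop:type}, each of them gives at most one type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brieskorn} Brieskorn E.
Rationale Singularit\"aten komplexer Fl\"achen.
Invent. Math., v.4 (1968), 336--358.

\bibitem{Duke} Campillo A., Delgado F., Gusein-Zade S.M.
The Alexander polynomial of a plane curve singularity via the ring of functions on it.
Duke Math. J., v.117 (2003), no.1, 125--156.

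\bibitem{FAOM} Campillo A., Delgado F., Gusein-Zade S.M.
The Poincar\'e series of divisorial valuations in the plane defines the topology of the set of divisors.
Funct. Anal. Other Math., v.3 (2010), no.1, 39--46.

\bibitem{MZ} Campillo A., Delgado F., Gusein-Zade S.M.
Algebraic links in the Poincar\'e sphere and the Alexander polynomials.
arXiv:1804.03419; journal version in Math. Z., v.294 (2020), 593--613.

\bibitem{CDG} Campillo A., Delgado F., Gusein-Zade S.M.
Weil--Poincar\'e series and topology of collections of valuations on rational double points.
Ark. Mat., v.60 (2022), no.2, 297--322; arXiv:2112.00714.

\bibitem{CDGH} Campillo A., Delgado F., Gusein-Zade S.M., Hernando F.
Poincar\'e series of collections of plane valuations.
Internat. J. Math., v.21 (2010), no.11, 1461--1473.

\bibitem{Delgado} Delgado F.
Completely symmetric good semigroups and Poincar\'e series.
arXiv:2611.38996.

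\bibitem{EN} Eisenbud D., Neumann W.
Three-dimensional link theory and invariants of plane curve singularities.
Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{GGP} Garc\'ia Barroso E.R., Gonz\'alez P\'erez P.D., Popescu-Pampu P.
Ultrametric spaces of branches on arborescent singularities.
In: Singularities, Algebraic Geometry, Commutative Algebra, and Related Topics, Springer, 2018, 55--106.

\bibitem{GR} Gignac W., Ruggiero M.
Local dynamics of non-invertible maps near normal surface singularities.
Mem. Amer. Math. Soc., v.272 (2021).

\bibitem{NW} Neumann W.D., Wahl J.
The end curve theorem for normal complex surface singularities.
J. Eur. Math. Soc., v.12 (2010), 471--503.

\bibitem{Wall} Wall C.T.C.
Singular points of plane curves.
London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\bibitem{Yamamoto} Yamamoto M.
Classification of isolated algebraic singularities by their Alexander polynomials.
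Topology, v.23 (1984), no.3, 277--287.

\end{thebibliography}
\end{document}
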